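\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Signed Lotteries and Roberts' Theorem\\ for Randomized Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Roberts' theorem, a deterministic truthful mechanism for unrestricted
valuations is an affine maximizer as soon as it can choose three alternatives.
The theorem says nothing about mechanisms that are truthful in expectation. The
natural guess is that these are lotteries over maximal-in-distributional-range
rules and rules with only two outcomes.

We characterize truthfulness in expectation, for any number of players and
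alternatives. Up to a null set of profiles, an allocation rule is truthful
exactly when it is monotone for each player and is a limit of \emph{signed}
lotteries over deterministic affine maximizers. The characterization also covers
two-player combinatorial auctions in which all items are allocated, and
scheduling on two unrelated machines.

We then show that the natural guess is false. For every $n\ge2$ players and
$m\ge3$ alternatives there is an anonymous, neutral, Lipschitz, truthful rule
that is not even a limit of lotteries of the guessed form. This needs a continuum
of weight vectors: every truthful signed lottery over countably many affine
maximizers can be rewritten as an ordinary lottery over
maximal-in-distributional-range rules.
\end{abstract}

\section{Introduction}

Two theorems describe what truthful mechanisms can do when preferences are
unrestricted. Without money, the Gibbard--Satterthwaite theorem leaves only
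dictatorships and rules with two outcomes. With money, Roberts' theorem
\cite{roberts} leaves only rules with two outcomes and \emph{affine maximizers},
which maximize a weighted sum of the players' values plus a constant depending on
the alternative. The second theorem is the model for many impossibility results in
algorithmic mechanism design \cite{lmn03,pss}.

For the first theorem the effect of randomization has long been understood.
Gibbard \cite{gibbard} proved that every strategyproof randomized voting rule is a
lottery over rules that listen to one voter and rules that choose between two
alternatives. For the second theorem we know of no counterpart. This gap matters,
because many of the best known mechanisms are only truthful in expectation
\cite{laviswamy,dd,dry}. The general tool for building them is the
\emph{maximal-in-distributional-range} (MIDR) rule, which maximizes weighted
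welfare over a fixed set of lotteries, possibly after subtracting a fixed
regularizer. One can also draw such a rule at random, weights included, or use a
rule that moves along a segment between two fixed lotteries. This raises two
questions. What are all the truthful randomized rules for unrestricted valuations?
In particular, is each of them a lottery over the rules just listed?\\

{\bf Our Results and Techniques.}
We answer both questions. Call a combination of rules a \emph{signed lottery} if
its coefficients add up to one but may be negative. Our characterization
(Theorem~\ref{thm:main}) says that, up to a null set, a rule is truthful in
expectation if and only if it is monotone for each player and is a limit of finite
signed lotteries over deterministic affine maximizers. The weights of these
maximizers can be taken arbitrarily close to the equal weights of VCG. So Roberts'
affine maximizers still generate every truthful rule, but by linear combinations
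rather than convex ones.

The proof uses the fact that one and the same allocation must be a gradient in the
type of every player. This is an overdetermined linear system of differential
equations, and its polynomial solutions can be listed by a symmetry argument. Each
of them is a sum of gradients of functions of a weighted sum of types, and each
such gradient is a limit of signed combinations of affine maximizers.

Next we ask whether the negative coefficients are real. They can be removed from
any truthful signed lottery with countable support, if we allow MIDR rules as
components (Theorem~\ref{thm:countable}). In general they cannot. We construct a
truthful rule that is separated by a linear inequality from all MIDR rules and all
rules with a lower-dimensional range (Theorem~\ref{thm:impossible}). The rule
averages over a continuum of weight vectors. Each component is far from truthful,
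but the violations oscillate and cancel at every profile. The separating
inequality uses the Fourier transform to recover the components from their
average.\\

{\bf Applications to Auctions and Scheduling.}
When two players share a set of items or jobs and everything must be allocated,
the share of one determines the share of the other. The deterministic truthful
mechanisms for such problems were characterized by Dobzinski and Sundararajan
\cite{ds} and by Christodoulou, Koutsoupias and Vidali \cite{ckv}, under
additional assumptions. Our characterization holds on every product of open convex
type sets, so it describes the randomized and fractional mechanisms for these
problems, for any number of items (Section~\ref{sec:applications}).\\

{\bf Other Related Work.}
One line of work characterizes truthfulness one player at a time. Rochet
\cite{rochet} showed that it is equivalent to cyclic monotonicity. Saks and Yu
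\cite{saksyu} reduced this to monotonicity for rules with finite range on convex
domains. Archer and Kleinberg \cite{ak} showed that in general it amounts to local
monotonicity together with the absence of vortices; Lemma~\ref{lem:local} is an
almost-everywhere form of their result. These conditions do not say how the types
of different players can be combined, which is the content of Roberts' theorem.
A second line refines that theorem for deterministic rules; see Lavi, Mu'alem and
Nisan \cite{lmn09} and Mishra and Sen \cite{mishrasen}. The idea that the
incentive constraints of different players overdetermine a common allocation also
drives the impossibility theorem of Jehiel et al.\ \cite{jmmz} for interdependent
values.

The analytic tools are classical. For two players and three alternatives our
differential equations reduce to the ultrahyperbolic equation that John
\cite{john} used to describe line integrals in $\R^3$. Approximating polynomials
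by functions of linear forms is standard in the theory of ridge functions
\cite{linpinkus}. Bounding the mass of a mixture of ridge functions from below by
inverting an integral transform was done for neural networks by Ongie et al.\
\cite{ongie}.\\

{\bf Earlier separations.}
Truthfulness in expectation is known to be more powerful than randomizing over
deterministic truthful mechanisms, both for revenue with a single buyer \cite{mv}
and for welfare with limited communication \cite{dd}. The rules behind these
separations are themselves MIDR. To the best of our knowledge,
Theorem~\ref{thm:impossible} is the first separation from lotteries over MIDR and
two-outcome rules on the unrestricted domain.

\section{Truthful Rules for Linear Environments}\label{sec:setting}

There are $n$ players and a finite set $A\subset\R^d$ of alternatives. The convex
hull $X$ of $A$ has nonempty interior. Translating $A$ does not affect incentives,
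so we assume that $0$ is an interior point of $X$. Player $i$ has a private type
$v_i$ in an open convex set $D_i\subseteq\R^d$, values alternative $a$ at
$\ip{v_i}{a}$, and has quasi-linear, risk-neutral utility. Let
$D=D_1\times\dots\times D_n$. A \emph{rule} is a Lebesgue measurable map
$x:D\to X$, which gives the expected alternative at each profile. We use three
properties of a rule.
\begin{itemize}
\item {\em Truthfulness} (in expectation): there are payments $p_i$ such that, for
all $i$, $v$ and $v_i'$,
\[\ip{v_i}{x(v)}-p_i(v)\ \ge\ \ip{v_i}{x(v_i',v_{-i})}-p_i(v_i',v_{-i}).\]
By Rochet's theorem \cite{rochet}, this holds if and only if every map
$x(\cdot,v_{-i})$ is cyclically monotone, that is, a selection of subgradients of a
convex function.
\item {\em Monotonicity}: for each $i$ and almost all $(v,v_i')$, we have
$\ip{x(v)-x(v_i',v_{-i})}{v_i-v_i'}\ge0$.
\item {\em Being curl-free}: for each player $i$ and all coordinates $k,l$, in the
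sense of distributions,
\begin{equation}\label{eq:curl}
\partial x_k/\partial v_{i,l}=\partial x_l/\partial v_{i,k}.
\end{equation}
\end{itemize}
Limits of maps on $D$ are taken in $L^1$ on compact subsets of $D$. We write
$x^\varepsilon$ for the convolution of $x$ with a standard smooth probability
density, scaled to be supported on $\{w:|w_i|\le\varepsilon\ \forall i\}$. It is
defined on a product $D^\varepsilon$ of open convex sets, and these products
exhaust $D$ as $\varepsilon\to0$.

\begin{lemma}\label{lem:local}
A rule agrees almost everywhere with a truthful rule if and only if it is monotone
and curl-free.
\end{lemma}

\begin{proof}
Let $x$ be truthful. Monotonicity is the case of cycles of length two. Cyclic
monotonicity is preserved by translating and averaging, so
$x^\varepsilon(\cdot,v_{-i})$ is cyclically monotone. Being smooth, it is a
gradient. Hence $x^\varepsilon$ satisfies (\ref{eq:curl}), and so does its limit
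$x$. Both properties are unaffected by changes on a null set.

Conversely, let $x$ be monotone and curl-free. Then $x^\varepsilon(\cdot,v_{-i})$
is smooth and monotone on a convex set and has a symmetric Jacobian, so it is the
gradient of a convex function. Fix a free ultrafilter on the positive integers,
and let $\tilde x(v)\in X$ be the limit of $x^{1/j}(v)$ along it. Each inequality
of cyclic monotonicity involves finitely many profiles and passes to the limit.
So $\tilde x$ is truthful, and it equals $x$ at every Lebesgue point of $x$.
\end{proof}

\subsection{Affine maximizers and their lotteries}

For $\lambda\in\R^n$, write $\lambda\cdot v=\sum_i\lambda_iv_i\in\R^d$.

\begin{defn}[maximizers]
Let $\lambda\in\R^n_{\ge0}$ be nonzero. A \emph{regularized maximizer} with weights
$\lambda$ is a rule with
\[x(v)\in\arg\max_{y\in X}\ \ip{\lambda\cdot v}{y}-R(y)\]
for a fixed function $R:X\to\R\cup\{+\infty\}$ that is finite somewhere. Ties are
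broken as a function of $\lambda\cdot v$. If $R$ is finite only at points of $A$,
the rule is an \emph{affine maximizer}.
\end{defn}

Regularized maximizers include all MIDR rules. Each one equals
$\nabla f(\lambda\cdot v)$ almost everywhere, where
$f(z)=\sup_y\ip{z}{y}-R(y)$ is convex and Lipschitz. Conversely, every convex $f$
with subgradients in $X$ arises in this way, by taking $R$ to be its conjugate.

\begin{defn}[signed lottery]
A \emph{signed lottery} over a family of rules is a map
$v\mapsto\int x_\omega(v)\,d\mu(\omega)$. Here each $x_\omega$ belongs to the
family, $x_\omega(v)$ is jointly measurable, and $\mu$ is a finite signed measure
of total mass $1$. The \emph{size} of the signed lottery is the total variation of
$\mu$. It is a \emph{lottery} if $\mu\ge0$.
\end{defn}

The \emph{unrestricted domain} with $m$ alternatives is the following special
case. Let $d=m-1$, let $A$ consist of the vertices of a regular simplex inscribed
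in the unit sphere, and let $D_i=\R^d$. Types then correspond to arbitrary
valuations on $A$, up to an additive constant. Points of $X$ correspond to
probability distributions on $A$, and
\begin{equation}\label{eq:simplex}
\textstyle\sum_{a\in A}a=0,\qquad X=\{y:\ \ip{a}{y}\ge-1/d\ \text{ for all }a\in A\}.
\end{equation}

\section{Signed Lotteries over Affine Maximizers}\label{sec:main}

In this section we prove the characterization. Fix a nonempty open set
$\Lambda\subseteq(0,\infty)^n$ of weight vectors. Let $\mathcal S$ be the set of
limits of finitely supported signed lotteries over affine maximizers with weights
in $\Lambda$. Constant rules with a value in $A$ are affine maximizers, and the
zero map is a lottery over them. So the requirement that coefficients add up to
one is no restriction, and $\mathcal S$ is a closed linear space.

We have to show that $\mathcal S$ contains every curl-free rule. We do this first
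for gradients that depend on a single weighted sum of types, then for polynomials,
and then in general.

\begin{lemma}\label{lem:ridge}
If $\lambda\in\Lambda$ and $\psi:\R^d\to\R$ is smooth, then the map
$v\mapsto\nabla\psi(\lambda\cdot v)$ belongs to $\mathcal S$.
\end{lemma}

\begin{proof}
It suffices to approximate the map on a compact set $K\subset D$, so we may assume
that $\psi$ has compact support. Choose affinely independent
$a_0,\dots,a_d\in A$, and let $M(z)=\max_k\ip{z}{a_k}$. In the linear coordinates
$w_k=\ip{z}{a_k-a_0}$ we have $M=\ip{z}{a_0}+\max\{0,w_1,\dots,w_d\}$. Consider the
operator
\[Q=\partial_{w_1}\cdots\partial_{w_d}\,(\partial_{w_1}+\dots+\partial_{w_d}).\]
It annihilates linear functions. Its last factor maps $\max\{0,w_1,\dots,w_d\}$ to
$1-\prod_k\mathbf 1[w_k\le0]$. Hence $QM$ is a nonzero multiple of the point mass
at $0$. It follows that $\psi=c\,(Q\psi)*M$ for a constant $c$, and therefore
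\[\nabla\psi(\lambda\cdot v)=c\int Q\psi(z)\,\nabla M(\lambda\cdot v-z)\,dz .\]
For fixed $z$, the map $v\mapsto\nabla M(\lambda\cdot v-z)$ is almost everywhere
the affine maximizer with $R(a_k)=\ip{z}{a_k}$ and $R=+\infty$ elsewhere. By
dominated convergence, this map depends continuously on $z$ as an element of
$L^1(K)$. So the Riemann sums of the integral converge in $L^1(K)$.
\end{proof}

\begin{lemma}\label{lem:poly}
Every polynomial map $p:(\R^d)^n\to\R^d$ that satisfies (\ref{eq:curl}) belongs to
$\mathcal S$.
\end{lemma}

\begin{proof}
The homogeneous parts of $p$ satisfy (\ref{eq:curl}) separately, so let $p$ be
homogeneous of degree $r$. It is determined by the constant tensor
\[T(i_1,\dots,i_r;\,k_0,k_1,\dots,k_r)
=\frac{\partial^{\,r}p_{k_0}}{\partial v_{i_1,k_1}\cdots\partial v_{i_r,k_r}}.\]
By (\ref{eq:curl}), $T$ is unchanged when $k_0$ is swapped with any $k_j$ and the
player indices stay in place. These swaps generate all permutations of
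$k_0,\dots,k_r$. The tensor is also unchanged when the pairs $(i_j,k_j)$ are
permuted. Combining the two symmetries, it is symmetric in $i_1,\dots,i_r$ alone.
Thus
\[T\in\mathrm{Sym}^r(\R^n)\otimes\mathrm{Sym}^{r+1}(\R^d).\]
A form that vanishes on an open set is zero. So the first factor is spanned by the
tensors $\lambda^{\otimes r}$ with $\lambda\in\Lambda$, and the second by the
tensors $\eta^{\otimes(r+1)}$ with $\eta\in\R^d$. Hence $p$ is a linear combination
of maps $\ip{\eta}{\lambda\cdot v}^r\,\eta$. Such a map is
$\nabla\psi(\lambda\cdot v)$ for $\psi(z)=\ip{\eta}{z}^{r+1}/(r+1)$, and
Lemma~\ref{lem:ridge} applies.
\end{proof}

For restricted type sets, the last step uses the approximation theorem of
Malgrange and Ehrenpreis. It is not needed for the unrestricted domain.

\begin{fact}[see H\"ormander \cite{hormander}, Section 7.6]\label{fact:me}
Consider a homogeneous system of linear partial differential equations with
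constant coefficients on an open convex set. Every smooth solution is a limit,
uniformly on compact subsets, of finite sums of solutions of the form
$q(v)e^{\ip{\zeta}{v}}$, where $q$ is a vector of polynomials and $\zeta$ is a
complex vector.
\end{fact}

\begin{lemma}\label{lem:approx}
Every curl-free rule is a limit of polynomial maps that satisfy (\ref{eq:curl}).
\end{lemma}

\begin{proof}
We first approximate $x$ on a given compact set by a solution of (\ref{eq:curl})
that extends to an entire function. If $D=(\R^d)^n$, convolve the bounded map $x$
with a narrow Gaussian. In general, apply Fact~\ref{fact:me} to $x^\varepsilon$ on
$D^\varepsilon$ and take real parts. The Taylor series of an entire solution
converges uniformly on compact sets. Every term in (\ref{eq:curl}) is a first
derivative, so each Taylor polynomial is again a solution.
\end{proof}

Together, the lemmas give the characterization.

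\begin{theorem}[Characterization]\label{thm:main}
Let $\Lambda\subseteq(0,\infty)^n$ be nonempty and open. A rule agrees almost
everywhere with a truthful rule if and only if it is monotone and is a limit of
finitely supported signed lotteries over affine maximizers with weights in
$\Lambda$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local}, it suffices to show that a rule is curl-free exactly when
it belongs to $\mathcal S$. A curl-free rule belongs to $\mathcal S$ by
Lemmas~\ref{lem:approx} and~\ref{lem:poly}. Conversely, an affine maximizer
$\nabla f(\lambda\cdot v)$ has
$\partial x_k/\partial v_{i,l}=\lambda_i(\partial_k\partial_lf)(\lambda\cdot v)$,
which is symmetric in $k$ and $l$. The equations (\ref{eq:curl}) are preserved by
linear combinations and by limits.
\end{proof}

\textbf{Scope of the characterization:} The theorem describes a rule only up to a
null set, so it is silent about tie-breaking. The approximating signed lotteries
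need not be truthful, or even take values in $X$. Section~\ref{sec:limits} shows
that this cannot be avoided, and that their sizes cannot be bounded uniformly.

\section{Countable Signed Lotteries and Other Applications}\label{sec:applications}

Besides the unrestricted domain, Theorem~\ref{thm:main} applies to the following
settings. In each of them we drop terms of a player's value that do not depend on
the outcome.
\begin{itemize}
\item {\em Two-player combinatorial auctions \cite{ds}:} all $k$ items must be
allocated. The alternatives are the $2^k$ bundles of player~1, placed at the
vertices of a simplex. The strictly increasing valuations of either player form an
open convex set of types.
\item {\em Scheduling on two unrelated machines \cite{ckv}:} here $A=\{0,1\}^k$
records the jobs given to machine~1. If the machines have processing times
$t,s\in(0,\infty)^k$, their types are $-t$ and $s$. A rule is a fractional
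schedule, or the expectation of a random one.
\item {\em Public projects with additive values:} any number of players have values
for $k$ projects, and $A\subseteq\{0,1\}^k$ is any full-dimensional family of
feasible sets.
\end{itemize}

One might expect randomization to let a designer adjust a mechanism locally, on
the profiles where it performs badly. The equations (\ref{eq:curl}) rule this out.

\begin{corollary}\label{cor:rigid}
On the unrestricted domain with $n\ge2$ and $m\ge3$, two truthful rules that agree
outside a set of finite measure agree almost everywhere.
\end{corollary}

\begin{proof}
The difference $w$ of the two rules is square integrable and satisfies
(\ref{eq:curl}). So for almost every frequency $\xi=(\xi_1,\dots,\xi_n)$ we have
$\xi_{i,l}\widehat w_k(\xi)=\xi_{i,k}\widehat w_l(\xi)$ for all $i,k,l$. That is,
$\widehat w(\xi)$ is parallel to every $\xi_i$. Since $d\ge2$, the vectors $\xi_1$
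and $\xi_2$ are linearly independent for almost every $\xi$. Hence $\widehat w=0$.
\end{proof}

\subsection{Countable signed lotteries}

When only countably many weight vectors are involved, monotonicity forces the
negative coefficients to disappear.

\begin{theorem}\label{thm:countable}
On the unrestricted domain, suppose that a truthful rule $x$ is a signed lottery
over countably many regularized maximizers. Then $x$ agrees almost everywhere with
a lottery over regularized maximizers.
\end{theorem}

\begin{proof}
Normalize the weight vectors so that their entries add up to one, and collect the
terms with equal weights. Almost everywhere,
\[x(v)=\sum_\lambda\nabla\psi_\lambda(\lambda\cdot v),\]
where $\psi_\lambda$ is $c_\lambda$-Lipschitz and $\sum_\lambda c_\lambda<\infty$.
Likewise $x^\varepsilon(v)=\sum_\lambda\nabla\psi^\varepsilon_\lambda(\lambda\cdot
v)$ everywhere, where $\psi^\varepsilon_\lambda$ is a smoothing of $\psi_\lambda$
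that differs from it by at most $c_\lambda\varepsilon$.

\emph{Each $\psi_\lambda$ is convex.} Fix $\lambda$ and a player $i$ with
$\lambda_i>0$. The other weight vectors $\mu$ are not proportional to $\lambda$,
and there are countably many of them. So there is $\alpha\in\R^n$ with
$\ip{\lambda}{\alpha}=0$ and $\ip{\mu}{\alpha}\ne0$ for all $\mu\ne\lambda$. Fix a
profile $v$ and a vector $h\in\R^d$, and put
\[G_\mu(s)=\ip{\nabla\psi_\mu^\varepsilon(\mu\cdot v+sh)}{h}.\]
Apply the monotonicity of $x^\varepsilon$ at the profile $(v_j+\tau\alpha_jh)_j$,
with player $i$ adding $h$ to her type. This gives
\[\sum_\mu\Big(G_\mu\big(\tau\ip{\mu}{\alpha}+\mu_i\big)
-G_\mu\big(\tau\ip{\mu}{\alpha}\big)\Big)\ \ge\ 0
\qquad\text{for all }\tau\in\R .\]
Average over $\tau\in[0,T]$ and let $T\to\infty$. For $\mu\ne\lambda$, the term is
the difference between a bounded function of $\tau$ and a fixed translate of it, so
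its average tends to zero. The terms are dominated by $2c_\mu|h|$. What remains is
$G_\lambda(\lambda_i)\ge G_\lambda(0)$. As $v$ and $h$ are arbitrary,
$\nabla\psi^\varepsilon_\lambda$ is monotone. So $\psi_\lambda^\varepsilon$ is
convex, and so is $\psi_\lambda$.

\emph{The terms can be scaled to rules.} For $a\in A$, let $\beta_{\lambda,a}$ be
the infimum of $\ip{a}{y}$ over all subgradients $y$ of $\psi_\lambda$.
Equivalently, $-\beta_{\lambda,a}$ is the asymptotic slope of $\psi_\lambda$ in the
direction $-a$. The function $\psi^\varepsilon_\lambda$ has the same asymptotic
slope, so $\ip{a}{\nabla\psi^\varepsilon_\lambda(-\tau a)}\to\beta_{\lambda,a}$ as
$\tau\to\infty$. Evaluating $x^\varepsilon\in X$ at the profile
$(-\tau a,\dots,-\tau a)$ and using (\ref{eq:simplex}), we get
\begin{equation}\label{eq:beta}
\textstyle\sum_\lambda\beta_{\lambda,a}\ \ge\ -1/d\qquad\text{for all }a\in A.
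\end{equation}
Put $\pi_\lambda=-\frac dm\sum_a\beta_{\lambda,a}$, which is nonnegative because
$\sum_aa=0$. The numbers $\beta_{\lambda,a}+\pi_\lambda/d$ add up to zero over
$a$, so they equal $\ip{a}{b_\lambda}$ for some vector $b_\lambda$. By
(\ref{eq:simplex}), all subgradients of $\psi_\lambda$ lie in
$b_\lambda+\pi_\lambda X$. Hence
$\nabla\psi_\lambda(\lambda\cdot v)=b_\lambda+\pi_\lambda x_\lambda(v)$ almost
everywhere, for a regularized maximizer $x_\lambda$.

Summing (\ref{eq:beta}) over $a$ shows that $\pi_0=1-\sum_\lambda\pi_\lambda$ is
nonnegative. The vector $b=\sum_\lambda b_\lambda$ satisfies
$\ip{a}{b}\ge-\pi_0/d$ for all $a$, so $b=\pi_0y_0$ for some $y_0\in X$. Therefore
$x=\pi_0y_0+\sum_\lambda\pi_\lambda x_\lambda$ almost everywhere, and the constant
rule $y_0$ is a regularized maximizer.
\end{proof}

\section{Limitations of Lotteries over Maximizers}\label{sec:limits}

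Theorems~\ref{thm:main} and~\ref{thm:countable} together might suggest that every
truthful rule is a limit of ordinary lotteries over regularized maximizers, once we
add the rules with two outcomes. We now show that this is not so. Throughout the
section we work on the unrestricted domain.

Call a rule \emph{degenerate} if its range lies in an affine hyperplane of $\R^d$.
We do not require degenerate rules to be truthful. For $m\ge3$ they include all
rules that move along a segment. By Roberts' theorem, every deterministic truthful
rule is degenerate or agrees almost everywhere with an affine maximizer. A rule is
\emph{anonymous} if it is invariant under permutations of the players, and
\emph{neutral} if it commutes with permutations of the alternatives. It is
\emph{decisive} if it chooses $a$ with certainty whenever every player values $a$
at least $1$ more than each other alternative.

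\begin{theorem}[Impossibility]\label{thm:impossible}
For all $n\ge2$, $m\ge3$ and $B\ge1$ there is a truthful, Lipschitz, anonymous,
neutral and decisive rule $x^*$ such that:
\begin{enumerate}
\item $x^*$ is not a limit of lotteries over regularized maximizers and degenerate
rules;
\item $x^*$ is not a limit of signed lotteries of size at most $B$ over regularized
maximizers.
\end{enumerate}
\end{theorem}

The proof has two parts. We first build a family of truthful rules indexed by a
frequency $N$. Then we build linear functionals that are uniformly bounded on
regularized maximizers but grow like $\sqrt N$ on our rules. The letters $C$, $C_1$
and $c_0$ denote positive constants that do not depend on $N$, on the profile, or
on the rule being tested.

\subsection{A truthful average of untruthful rules}

Let $r=1/d\le1/2$. By (\ref{eq:simplex}), $X$ contains the ball of radius $r$
around the origin. Let
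\[\varphi(z)=\max_{y\in X}\ \ip{z}{y}-\tfrac12|y|^2 .\]
Its gradient is the Euclidean projection $\Pi$ onto $X$, which is monotone and
equals the identity on that ball. Fix a nonzero smooth function $\chi(t,z)$ that is
radial in $z$ and supported in $[\frac54,\frac74]\times\{|z|\le r/2\}$. For
$N\ge1$ define
\[S(t,z)=\tfrac12\big(t^2+|z|^2\big),\qquad
\Phi(t,z)=N^{-2}\chi(t,z)\cos\big(NS(t,z)\big).\]
Derivatives of $\Phi$ are always taken in $z$. For a unit vector $e$,
\begin{equation}\label{eq:hess}
\partial_e^2\Phi=-\chi\,\ip{z}{e}^2\cos(NS)+O(1/N),
\end{equation}
and the error term vanishes outside the support of $\chi$. We perturb $\varphi$ by
a large multiple of $\Phi$ and average over the weight of the second player:
\[\psi_t=\varphi+c_0\sqrt N\,\Phi(t,\cdot),\qquad
y(v_1,v_2)=\int_1^2\nabla\psi_t(v_1+tv_2)\,dt .\]
For large $N$ the second derivatives of $\psi_t$ reach the order $-\sqrt N$, so the
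individual terms are far from truthful. However, a profile only sees their integral
along a line in the $(t,z)$-space, and the phase $S$ is strictly convex along every
line. The resulting cancellation is measured by van der Corput's lemma.

\begin{fact}[see Stein \cite{stein}, Chapter VIII, Section 1.2]\label{fact:vdc}
Let $p$ and $b$ be smooth real functions on a compact interval, with
$p''\ge\kappa>0$. Then
$|\int b\,e^{ip}|\le C\kappa^{-1/2}\big(\sup|b|+\int|b'|\big)$ for an absolute
constant $C$.
\end{fact}

\begin{lemma}\label{lem:cancel}
Fix $v_1,v_2\in\R^d$. Let $z(t)=v_1+tv_2$ and $I=\{t\in[1,2]:|z(t)|<r\}$. For
every unit vector $e$ and $j\in\{0,1\}$,
\[\Big|\int_1^2t^j\,\partial_e^2\Phi(t,z(t))\,dt\Big|\ \le\ \frac{C\,|I|}{\sqrt N}.\]
\end{lemma}

\begin{proof}
If the line $t\mapsto(t,z(t))$ misses the support of $\chi$, the integral is zero.
Otherwise there is $t_0\in[\frac54,\frac74]$ with $|z(t_0)|\le r/2$. Put
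$s=\sqrt{1+|v_2|^2}$. Then $I$ contains all $t$ with $|t-t_0|<r/(2s)$, so
$|I|\ge r/s$.

The error term in (\ref{eq:hess}) contributes $O(|I|/N)$. The main term has the
phase $p(t)=NS(t,z(t))$, for which $p''=Ns^2$. Its amplitude is the restriction to
our line of the function $t^j\chi(t,z)\ip{z}{e}^2$. This function has a Lipschitz
constant bounded independently of $e$, and it vanishes outside a fixed ball of
$\R^{1+d}$. A line meets that ball in a segment of bounded length, so the amplitude
has bounded total variation, uniformly over all lines. By Fact~\ref{fact:vdc}, the
main term is at most $C/(s\sqrt N)\le C|I|/(r\sqrt N)$.
\end{proof}

From now on $c_0$ is the reciprocal of the constant in Lemma~\ref{lem:cancel}.

\begin{lemma}\label{lem:truthful}
For every $N\ge1$, the map $y$ takes values in $X$ and is a truthful rule for two
players.
\end{lemma}

\begin{proof}
The map $y$ is the gradient of $\int_1^2\psi_t(v_1+tv_2)\,dt$ in $v_1$, and the
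gradient of $\int_1^2t^{-1}\psi_t(v_1+tv_2)\,dt$ in $v_2$. For truthfulness it
therefore suffices to show that $\ip{y}{e}$ is nondecreasing when either player
moves her type in the direction of a unit vector $e$.

Put $j=0$ for player 1 and $j=1$ for player 2. A move by $\delta e$ shifts $z(t)$
by $\delta t^je$. The difference quotients of $\ip{\Pi(z(t))}{e}$ are nonnegative
for all $t$, and they tend to $t^j\ge1$ for $t\in I$. By Fatou's lemma and
Lemma~\ref{lem:cancel}, the lower right derivative of $\ip{y}{e}$ is at least
\[|I|+c_0\sqrt N\int_1^2t^j\,\partial_e^2\Phi(t,z(t))\,dt\ \ge\ 0 .\]
This holds at every profile and $y$ is continuous, so $\ip{y}{e}$ is nondecreasing.

For large $\delta$, all the points $v_1+\delta e+tv_2$ lie outside the ball of
radius $r$. Then $y(v_1+\delta e,v_2)$ is an average of projections onto $X$. Hence
\[\ip{y(v_1,v_2)}{e}\ \le\ \ip{y(v_1+\delta e,v_2)}{e}\ \le\ \max_{y'\in X}\ip{y'}{e}.\]
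Since $e$ is arbitrary, $y(v_1,v_2)\in X$.
\end{proof}

Our rule for $n$ players applies $y$ to a random ordered pair of players:
\[x^*(v)=\frac1{n(n-1)}\sum_{j\ne k}y(v_j,v_k).\]
It is truthful, Lipschitz and anonymous. It is neutral because permutations of $A$
act by orthogonal maps that preserve $X$ and $\Phi$. To see that it is decisive,
suppose that $\ip{v_i}{a-a'}\ge1$ for all $i$ and all $a'\ne a$. Then every point
$z=v_j+tv_k$ with $t\ge1$ has $\ip{z}{a-a'}\ge2\ge\ip{a}{a-a'}$, so $\Pi(z)=a$.
Moreover $|z|\ge1$, so $\Phi$ vanishes near $z$.

\subsection{Proof of the Impossibility Theorem}

We use the Fourier transform $\widehat f(\eta)=\int f(z)e^{-i\ip{\eta}{z}}dz$. Fix a
real Schwartz function $\rho$ on $\R^d$ with $\widehat\rho=1$ on the unit ball.
Define
\[\theta_0=\Delta\Phi,\qquad\theta=\theta_0-\theta_0*\rho,\]
where the Laplacian and the convolution act on $z$. By (\ref{eq:hess}), $\theta_0$
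is bounded independently of $N$, and it is supported where $\chi$ is. Therefore
\begin{equation}\label{eq:theta}
|\theta(t,z)|\le C\,\omega(z),\qquad\text{where }\omega(z)=(1+|z|^2)^{-d},
\end{equation}
and $\theta(t,\cdot)=0$ for $t\notin[\frac54,\frac74]$. We would like to test the
component with weights $(1,t)$ against $\theta(t,\cdot)$. The next fact shows that
a single function of the profile does this for all $t$ at once.

\begin{fact}\label{fact:lift}
There is a real Schwartz function $\Theta$ on $\R^d\times\R^d$ such that
$\int\Theta(z-tw,w)\,dw=\theta(t,z)$ for all $t\in\R$ and $z\in\R^d$.
\end{fact}

\begin{proof}
Let $\widehat\theta(t,\eta)$ be the Fourier transform of $\theta$ in $z$. It
vanishes for $|\eta|\le1$, and it decays rapidly together with all its derivatives.
For $\eta\ne0$, put $\tau=\ip{\xi}{\eta}/|\eta|^2$ and
\[\widehat\Theta(\eta,\xi)=\widehat\theta(\tau,\eta)\,e^{-|\xi-\tau\eta|^2}.\]
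Put $\widehat\Theta(0,\xi)=0$. On the support of this function we have $|\eta|\ge1$
and $|\tau|\le2$, and hence $|\xi|\le2|\eta|+|\xi-\tau\eta|$. All derivatives of
$\tau$ are polynomially bounded there. So $\widehat\Theta$ is a Schwartz function.
Negating $(\eta,\xi)$ conjugates its value, so $\Theta$ is real. Finally, the
Fourier transform of $z\mapsto\int\Theta(z-tw,w)\,dw$ is
$\widehat\Theta(\eta,t\eta)=\widehat\theta(t,\eta)$.
\end{proof}

Fix a probability density $\zeta$ on the types of players $3,\dots,n$; it is
omitted if $n=2$. For a bounded measurable map $x$, define
\[L(x)=-\int\ip{\nabla_{v_1}\Theta(v_1,v_2)}{x(v)}\ \zeta(v_3,\dots,v_n)\,dv .\]
Consider a map of the form $x(v)=g(\lambda\cdot v)$. If $\lambda_1=0$, then
integrating over $v_1$ gives $L(x)=0$. If $\lambda_1>0$, put
$t=\lambda_2/\lambda_1$ and substitute $z=v_1+tv_2$. By Fact~\ref{fact:lift},
$L(x)$ is the $\zeta$-average of
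\begin{equation}\label{eq:slice}
-\int\ip{\nabla\theta(t,z)}{G(z)}\,dz,\qquad\text{where }
G(z)=g\Big(\lambda_1z+\sum_{i\ge3}\lambda_iv_i\Big).
\end{equation}

\begin{fact}\label{fact:small}
Every regularized maximizer $x$ satisfies $|L(x)|\le C_1$.
\end{fact}

\begin{proof}
We may assume that $\lambda_1>0$. The map $G$ in (\ref{eq:slice}) is monotone, and
$|G|\le1$. Let $F\ge0$ be smooth, with $F$ and $\nabla F$ integrable. For a
coordinate vector $e$,
\[-\int\partial_eF\,\ip{G}{e}\,dz
=\lim_{\delta\downarrow0}\frac1\delta\int F(z)\,\ip{G(z+\delta e)-G(z)}{e}\,dz\ \ge\ 0 .\]
Summing over $e$ gives $-\int\ip{\nabla F}{G}\ge0$. By (\ref{eq:theta}), we can
apply this to $F=C\omega\pm\theta(t,\cdot)$. So the absolute value of
(\ref{eq:slice}) is at most $C\int|\nabla\omega|$, which is a constant $C_1$.
\end{proof}

\begin{fact}\label{fact:large}
As $N\to\infty$, we have $L(x^*)=\Omega(\sqrt N)$.
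\end{fact}

\begin{proof}
The term $y(v_j,v_k)$ of $x^*$ is an integral of maps of the form
$g(\lambda\cdot v)$. Unless $(j,k)=(1,2)$, each of them has either $\lambda_1=0$ or
$\lambda_2/\lambda_1\le1$, and so it contributes nothing to $L$. In the term
$y(v_1,v_2)$, the part coming from $\varphi$ is a lottery over regularized
maximizers, so Fact~\ref{fact:small} applies to it. Using (\ref{eq:slice}) for the
other part and integrating by parts,
\[n(n-1)\,L(x^*)\ \ge\ -C_1+c_0\sqrt N\iint\theta\,\Delta\Phi\;dz\,dt .\]
The last integral equals
\[\iint\theta_0^2\;dz\,dt-\iint(\theta_0*\Delta\rho)\,\Phi\;dz\,dt .\]
The second term is $O(N^{-2})$. By (\ref{eq:hess}), the first is
$\iint\chi^2|z|^4\cos^2(NS)+O(1/N)$. By the Riemann--Lebesgue lemma in the variable
$t^2$, this tends to $\frac12\iint\chi^2|z|^4>0$.
\end{proof}

It remains to deal with degenerate rules. For each $a\in A$, fix a probability
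density $\zeta_a$ supported on the profiles at which every player values $a$ at
least $1$ more than each other alternative. Let $\Pr_u[a]$ be the probability of
$a$ in the distribution that corresponds to $u\in X$; it is an affine function of
$u$. For a rule $x$, define
\[P(x)=\sum_{a\in A}\int\big(1-\Pr\nolimits_{x(v)}[a]\big)\,\zeta_a(v)\,dv\ \ge\ 0 .\]
Since $x^*$ is decisive, $P(x^*)=0$.

\begin{fact}\label{fact:degenerate}
Every degenerate rule $x$ satisfies $P(x)\ge1/2$.
\end{fact}

\begin{proof}
The $m$ points $u_a=\int x\,\zeta_a\in X$ lie in a common hyperplane of $\R^{m-1}$,
so they are affinely dependent. Hence the stochastic matrix
$(\Pr_{u_a}[a'])_{a,a'}$ is singular. A strictly diagonally dominant matrix is
nonsingular, so $\Pr_{u_a}[a]\le1/2$ for some $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
By Fact~\ref{fact:large}, we can fix $N$ with $L(x^*)>BC_1$. The functionals $L$
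and $P$ are given by integrable kernels, so they are continuous along uniformly
bounded convergent sequences of maps.

By Fact~\ref{fact:small}, a signed lottery $x$ of size at most $B$ over regularized
maximizers has $L(x)\le BC_1$. Such maps are bounded by $B$, so the inequality
passes to their limits. This proves the second claim.

For the first claim, let $W=\int|\nabla_{v_1}\Theta|$, so that $L(x)\le W$ for every
rule $x$. Consider the inequality
\[L(x)-2W\,P(x)\ \le\ C_1 .\]
It holds for regularized maximizers by Fact~\ref{fact:small}, and for degenerate
rules by Fact~\ref{fact:degenerate}. Its left side is affine in $x$, so it also
holds for lotteries over such rules and for their limits. It fails for $x^*$,
because $P(x^*)=0$ and $L(x^*)>C_1$.
\end{proof}

\textbf{The remaining cases:} The assumptions $n\ge2$ and $m\ge3$ cover all the
cases in which the question has content. With one player, every truthful rule is a
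selection of subgradients of a convex function, and hence a regularized maximizer.
With two alternatives, the probability of one of them is a monotone function of the
types, and comparing it with a uniform random threshold writes the rule as a
lottery over deterministic truthful rules. The rule $x^*$ uses a continuum of
distributions on $A$. We do not know whether every truthful rule with a
\emph{finite} range is a lottery over regularized maximizers and rules that move
along a segment.

\end{document}
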